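\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{LPNP}{{\L}uczak--Peled--Newman--Paquette theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}

\title[Integer homology with symmetry]{The threshold for integer homology in random complexes with symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a finite group $G$ act freely on $n$ vertices, and add $d$-dimensional faces to the complete $(d-1)$-skeleton one $G$-orbit at a time, in random order. For every $d\ge2$ and every $G$, we show that with high probability the $(d-1)$st integer homology vanishes at the moment when the last $(d-1)$-face is covered, and we locate this moment to first order. For the trivial group this is the theorem of {\L}uczak--Peled and Newman--Paquette. We also prove an Alon--Roichman theorem for the integer homology of balanced Cayley complexes.
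\end{abstract}

\section{Introduction}

Fix $d\ge 2$, and let a finite group $G$ act freely on a set $V$ of $n$ vertices. We call the $(d+1)$-subsets of $V$ \emph{faces} and the $d$-subsets \emph{ridges}. Give the $G$-orbits of faces independent labels, uniform in $[0,1]$. Let $Y(p)$ consist of the complete $(d-1)$-skeleton together with all faces whose orbit has label at most $p$. When $G$ is trivial, $Y(p)$ is the Linial--Meshulam complex. When $V=G$, it is a $d$-dimensional version of a random Cayley graph.

Asymptotic statements refer to $n\to\infty$, and the group and its action may vary arbitrarily with $n$. We write w.h.p.\ for ``with probability tending to one''. A ridge is \emph{covered} if it lies in a face of the complex, and $\tau$ denotes the least $p$ for which every ridge of $Y(p)$ is covered. If a ridge is uncovered, the boundary of any face containing it is a cycle that does not bound. Hence $H_{d-1}(Y(p);\Z)\neq0$ for $p<\tau$.

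\medskip

The case of the trivial group has been studied in detail. Linial and Meshulam \cite{LM} and Meshulam and Wallach \cite{MW} showed that homology with fixed finite coefficients vanishes at $p\sim d\log n/n$. Hoffman, Kahle and Paquette \cite{HKP} proved that the threshold for integer coefficients has the same order. The exact answer was found by {\L}uczak and Peled \cite{LP} for $d=2$, and by Newman and Paquette \cite{NP} for all $d$.

\begin{LPNP}
If $G$ is trivial, then w.h.p.\ $H_{d-1}(Y(\tau);\Z)=0$.
\end{LPNP}

Less is known about random complexes with a large symmetry group. In dimension one, the Alon--Roichman theorem \cite{AR} says that $O(\log|G|)$ random elements give an expanding Cayley graph. Higher-dimensional versions were proved by Beit-Aharon and Meshulam \cite{BM} for the sum complexes of \cite{LMR}, and by Meshulam \cite{Mes} for balanced Cayley complexes. These are spectral theorems, so they give vanishing of real homology and leave torsion undetermined.

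The obstacle to integer coefficients is a shortage of randomness. When $|G|=n$, the complex $Y(\tau)$ is built from only $O(n^{d-1}\log n)$ orbits, while its lattice of $(d-1)$-cycles has rank of order $n^d$. A union bound over cocycles, as in \cite{LM,MW}, therefore has far too many terms. The argument of \cite{HKP} uses one random choice for each dimension of homology that it removes, and there are too few choices. For non-abelian $G$, decomposing into representations still leaves modules of large dimension, in every characteristic.

\medskip

Our main result is that the obvious obstruction is nevertheless the only one, for every group. The stabilizer of a ridge acts freely on that ridge, so its order divides $d$. Let $N_s$ be the number of orbits of ridges whose stabilizer has order $s$, and put
$$\lambda=\max_{s:\,N_s>0}\ s\log N_s .$$
Since $\binom nd/n\le\sum_s N_s\le n^d$, we have
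\begin{equation}\label{eq:lambda}
(d-1)\log n-O(1)\le\lambda\le d^2\log n .
\end{equation}

\begin{theorem}\label{thm:main}
Let $d\ge2$ be fixed, and let $G$ be any finite group acting freely on $n$ vertices. Then w.h.p.\ $H_{d-1}(Y(p);\Z)=0$ for exactly those $p$ with $p\ge\tau$. Moreover $n\tau/\lambda\to1$ in probability, so $\lambda/n$ is a sharp threshold for the vanishing of integer homology.
\end{theorem}

\begin{remark}
The threshold is $d\log n/n$ for the trivial group, and $(d-1)\log n/n$ for a group of prime order acting on itself. For $d=2$ and $V=G$, it is $\log n/n$ for every group of odd order, and $2\log n/n$ for $(\Z/2\Z)^r$. The analogue of the theorem for $d=1$ is false: a Cayley graph of $(\Z/2\Z)^r$ has no isolated vertex once it has one generator, but it needs $r$ generators to be connected.
\end{remark}

The method also applies to Meshulam's model, which has still less randomness. For $A\subset G$, the \emph{balanced Cayley complex} $Y_A$ consists of the $(d-1)$-skeleton of the join of $d+1$ copies of the set $G$, together with the faces $(x_0,\dots,x_d)$ for which $x_0\cdots x_d\in A$. It is shown in \cite{Mes} that $O(\log|G|)$ random elements make $H_{d-1}(Y_A;\mathbb R)$ vanish w.h.p.

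\begin{theorem}\label{thm:balanced}
Let $G$ be a group of order $n$ generated by $r$ elements, and let $A$ contain each element independently with probability $p$. If
$$pn\ge 2(d+1)(r+1)^d\log n,$$
then $\pr\big(H_{d-1}(Y_A;\Z)\ne0\big)\le (d+1)^2/n$. On the other hand, if $G=(\Z/2\Z)^r$, then $H_{d-1}(Y_A;\Z)\neq0$ for every $A$ with $|A|<\sum_{i=0}^d\binom ri$.
\end{theorem}

\begin{remark}
Thus $O(\log n)$ random elements suffice for symmetric groups, for finite simple groups, and for any family with boundedly many generators. The two bounds in Theorem \ref{thm:balanced} differ by a factor of order $\log n$, and we have not closed this gap. Both theorems concern vanishing only. We do not prove coboundary expansion, and we prove nothing about fundamental groups.
\end{remark}

\bigskip

Both theorems rest on the following criterion, in which no group appears. Let $Y_0$ be a $d$-complex. Let $\Omega$ be a finite family of sets of $d$-simplices, all with boundary in $Y_0$. For $T\subset\Omega$, write $Y_0\cup T$ for the complex obtained by adding every simplex of every member of $T$.

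\begin{theorem}\label{thm:tool}
Suppose that $Y_0$ has $N$ simplices of dimension $d-1$. Suppose that there is a random subset $T\subset\Omega$ such that $H_{d-1}(Y_0\cup T;\Z)=0$ always, and $\pr(a\in T)\le\theta$ for every $a\in\Omega$. If $A$ contains each member of $\Omega$ independently with probability $p$, then
$$\pr\big(H_{d-1}(Y_0\cup A;\Z)\neq0\big)\le (d+1)\,N e^{-p/(2\theta)} .$$
\end{theorem}

\begin{remark}
The point is that a random orbit removes a fixed \emph{proportion} of the homology, measured first by its rank and then by the logarithm of its order. The logarithmic loss is of the kind familiar from packing bases of a polymatroid; see C\u{a}linescu, Chekuri and Vondr\'ak \cite{CCV}. The two rounds, joined by a bound on torsion, follow \cite{HKP}. For Theorem \ref{thm:main} the main work is to construct $T$ with $\theta=o(1/n)$, using a $G$-invariant substitute for a cone. One step of this construction adapts the sampling argument of Katz and Trevisan \cite{KT} for locally decodable codes.
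\end{remark}

\section{Proof}

We begin with Theorem \ref{thm:main}. Implied constants depend only on $d$ unless we say otherwise. For a ridge $\rho$, let $\Omega(\rho)$ be the set of orbits of faces containing $\rho$. This set depends only on the orbit of $\rho$. Sums over $\rho$ run over one ridge from each orbit.

\begin{lemma}\label{lem:count}
Let $\rho$ be a ridge whose stabilizer has order $s$.
\begin{enumerate}
\item $|\Omega(\rho)|=n/s+O(1)$. Only $O(1)$ members of $\Omega(\rho)$ consist of faces with two ridges in the orbit of $\rho$.
\item If $\rho'$ lies in a different orbit, then $|\Omega(\rho)\cap\Omega(\rho')|\le d^2$.
\item A nonempty set of vertices lies in at most $d+1$ members of any one orbit of ridges or of faces.
\end{enumerate}
\end{lemma}

\begin{proof}
By freeness, for any sets $X,X'$ of vertices there are at most $|X||X'|$ elements $g$ such that $gX'$ meets $X$. Taking $X$ to be one vertex gives (3). Two distinct ridges of a face have the face as their union, and they meet because $d\ge2$. This gives (2) and the second claim of (1). If $\rho$ is the only ridge of $\rho\cup\{v\}$ in its orbit, then $\rho\cup\{v\}$ and $\rho\cup\{v'\}$ lie in the same orbit exactly when the stabilizer of $\rho$ carries $v$ to $v'$. This gives the first claim of (1).
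\end{proof}

\begin{lemma}\label{lem:cover}
For every fixed $\delta\in(0,1)$, w.h.p.\ $(1-\delta)\lambda/n<\tau\le(1+\delta)\lambda/n$.
\end{lemma}

\begin{proof}
Let $X$ count the uncovered orbits of ridges in $Y(p)$, where $p=O(\log n/n)$. By Lemma \ref{lem:count}(1),
$$\E X=(1+o(1))\sum_s N_se^{-np/s}.$$
We have $N_s\le e^{\lambda/s}$, with equality for some $s$. So $\E X\to0$ when $np=(1+\delta)\lambda$, and $\E X\to\infty$ when $np=(1-\delta)\lambda$. By Lemma \ref{lem:count}(2),
$$\operatorname{Var}X\le \E X+\big((1-p)^{-d^2}-1\big)(\E X)^2 .$$
The inequalities of Markov and Chebyshev finish the proof.
\end{proof}

Put
$$\epsilon=\frac1{10d^2},\qquad p_1=(1-\epsilon)\frac\lambda n,\qquad p_2=\Big(1-\frac\epsilon2\Big)\frac\lambda n .$$
Let $D$ be a constant, to be chosen later. Call a ridge $\rho$ \emph{bad} if fewer than $D$ members of $\Omega(\rho)$ have label at most $p_1$, and \emph{good} otherwise. Let $a(\rho)$ be the member of $\Omega(\rho)$ with the smallest label. Let $Y_0$ be the union of $Y(p_1)$ and the orbits $a(\rho)$ for all bad $\rho$.

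\begin{lemma}\label{lem:bad}
For every fixed $D$, the following hold w.h.p.
\begin{enumerate}
\item[(a)] There are at most $n^{1/8}$ orbits of bad ridges.
\item[(b)] If $\rho$ is bad, then each face in $a(\rho)$ has exactly one bad ridge.
\item[(c)] If $\rho,\rho'$ are bad and lie in different orbits, then no face in $a(\rho)$ shares a ridge with a face in $a(\rho')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q_\rho$ be the probability that fewer than $D$ out of $|\Omega(\rho)|-d^2$ independent labels are at most $p_1$. If the stabilizer of $\rho$ has order $s$, then $q_\rho\le(\log n)^{O(D)}e^{-(1-\epsilon)\lambda/s}$. By \eqref{eq:lambda}, for large $n$,
$$\sum_\rho q_\rho\le(\log n)^{O(D)}e^{\epsilon\lambda}\le n^{1/9}\qquad\text{and}\qquad \max_\rho q_\rho\le n^{-1/3}.$$
Markov's inequality gives (a).

The orbit $a(\rho)$ is uniform in $\Omega(\rho)$ and independent of whether $\rho$ is bad. With probability $1-O(1/n)$, its faces have only one ridge in the orbit of $\rho$. Given the labels in $\Omega(\rho)$, a ridge $\rho'$ of another orbit is bad with probability at most $q_{\rho'}$, by Lemma \ref{lem:count}(2). So (b) fails with probability at most
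$$\sum_\rho q_\rho\big(O(1/n)+dn^{-1/3}\big)=o(1).$$

For (c), fix $\rho,\rho'$ in different orbits and condition on the labels in $\Omega(\rho)$. Let $a'$ be the member of $\Omega(\rho')\setminus\Omega(\rho)$ with the smallest label. It is uniform in this set, and independent of the event that fewer than $D$ labels in this set are at most $p_1$. That event has probability at most $q_{\rho'}$, and it occurs whenever $\rho'$ is bad.

Suppose that both ridges are bad and that (b) holds. Then $a(\rho')=a'$, and a fixed face $\sigma\in a(\rho)$ contains no translate of $\rho'$. If a face $g\rho'\cup\{v\}$ shares a ridge with $\sigma$, then $v\in\sigma$ and $g\rho'$ meets $\sigma$. This leaves $O(1)$ possibilities for $a'$. So the probability that (b) holds and (c) fails is $O\big(\sum_{\rho,\rho'}q_\rho q_{\rho'}/n\big)=o(1)$.
\end{proof}

Let $\Omega$ be the set of orbits of faces with no bad ridge. The next lemma is the heart of the argument. It holds for any fixed outcome of the labels, and the randomness in it is auxiliary.

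\begin{lemma}\label{lem:spread}
For every $\eta>0$ there is a $D$ such that the following holds for all large $n$. If (a), (b) and (c) hold, then there is a random subset $T\subset\Omega$, whose law depends only on $Y_0$, the bad ridges $\rho$ and their orbits $a(\rho)$, such that $H_{d-1}(Y_0\cup T;\Z)=0$ always, and $\pr(a\in T)\le\eta/n$ for every $a\in\Omega$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The assertion about $\tau$ is Lemma \ref{lem:cover}. Adding faces replaces $H_{d-1}$ by a quotient, so it remains to show that $H_{d-1}(Y(\tau);\Z)=0$ w.h.p. Put $\eta=\epsilon/(8(d+1))$, and take $D$ from Lemma \ref{lem:spread}.

\begin{enumerate}
\item[\textbf{Step 1}] Reveal which labels are at most $p_1$. This determines the bad ridges. Then reveal the labels of all orbits outside $\Omega$. This determines $Y_0$, and by Lemma \ref{lem:bad} we may assume (a), (b) and (c).

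\item[\textbf{Step 2}] Given this information, the members of $\Omega$ that are not in $Y_0$ belong to $Y(p_2)$ independently, each with probability at least $p_2-p_1=\epsilon\lambda/(2n)$.

\item[\textbf{Step 3}] By Lemma \ref{lem:spread} and Theorem \ref{thm:tool}, the probability that $H_{d-1}(Y_0\cup Y(p_2);\Z)\ne0$ is at most
$$(d+1)n^d e^{-\epsilon\lambda/(4\eta)}=(d+1)n^de^{-2(d+1)\lambda}=o(1).$$

\item[\textbf{Step 4}] By Lemma \ref{lem:cover}, w.h.p.\ $\tau>p_2$. Every ridge is covered at time $\tau$, so $Y(\tau)$ contains every orbit $a(\rho)$. Hence w.h.p.\ $Y(\tau)$ contains $Y_0\cup Y(p_2)$, and its homology vanishes. \qedhere
\end{enumerate}
\end{proof}

We now turn to Lemma \ref{lem:spread}. When $G$ is trivial, the idea is simple. The faces through a random apex kill all homology, there is one of them for each ridge, and each face is used with probability $O(1/n)$. Each face of $Y_0$ gives a short relation among these cone faces, so a small random fraction of them already generates most of the others. A cone is not $G$-invariant, however, and the union of its translates is far too large. The substitute is built from a presentation of $G$ whose length is $o(|G|)$.

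Much shorter presentations are known for most groups by way of the classification of finite simple groups \cite{BGKLP}. An elementary bound is enough here.

\begin{lemma}\label{lem:present}
Let $\beta>0$ and let $n$ be sufficiently large. Every group $G$ with $|G|\le n$ has a finite presentation whose relators have total length at most $\beta n^2/|G|$, and in which every element is represented by a word of length at most $3$.
\end{lemma}

\begin{proof}
If $|G|$ is bounded, the multiplication table will do. So it suffices to achieve total length $\beta|G|$ when $|G|$ is large. Let $\ell$ be the greatest length of a chain of subgroups of $G$.

We first show how to extend a presentation. Suppose that $H\le G$ has a presentation in which each $h\in H$ is represented by a word $w(h)$ of length at most $j\le2$, with $w(1)$ empty. Choose a generating set $\Sigma$ of $G$ such that $\Sigma\cap H$ generates $H$ and $|\Sigma|\le\ell$. Choose a set $U\ni1$ of representatives for the cosets $Hu$ such that every $u'\in U\setminus\{1\}$ is reached from $1$ by right multiplications by elements of $\Sigma$ without leaving $U$. Add generators $[s]$ for $s\in\Sigma$ and $\langle u\rangle$ for $u\in U$, and the relations
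$$\langle1\rangle=1,\qquad [s]=w(s)\ \ (s\in\Sigma\cap H),\qquad \langle u\rangle[s]=w(h)\langle u'\rangle\ \ (us=hu').$$
The resulting group maps onto $G$, and it is generated by the $[s]$. The elements $w(h)\langle u\rangle$ form a set of size at most $|G|$ which contains $1$ and is closed under right multiplication by every $[s]$. So this is a presentation of $G$. The added length is $O(\ell[G:H])$, and every element is a word of length at most $j+1$.

Let $H$ be the middle term of a longest chain, so that $|H|$ and $[G:H]$ are both at most $2^{-\lfloor\ell/2\rfloor}|G|$. Extend from the trivial group to $H$, and then from $H$ to $G$. The total length is $O(\ell2^{-\ell/2}|G|)$, which suffices if $\ell\ge\ell_0(\beta)$.

Suppose instead that $\ell<\ell_0$, and let $q$ be the largest prime dividing $|G|$. A group of order $p^i$, with $p$ prime, has a chain of length $i$. By Sylow's theorem $|G|\le(q!)^{\ell_0}$, so $q\to\infty$ as $|G|\to\infty$. Let $H$ be cyclic of order $q$. Put $k=\lceil\sqrt q\rceil$ and write $q=ak+b$ with $0\le b<k$. Present $H$ with generators $x_0,\dots,x_k,y_0,\dots,y_k$ and relations
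$$x_0=y_0=1,\qquad x_{i+1}=x_ix_1,\qquad y_{i+1}=y_ix_k,\qquad y_ax_b=1 .$$
This has length $O(\sqrt q)$, and every element is a word of length at most $2$. Extending to $G$ gives total length $O(\sqrt q+\ell_0|G|/q)=o(|G|)$.
\end{proof}

Fix such a presentation, and consider the universal cover of its presentation complex. Subdivide each edge at its midpoint, and cone each $2$-cell from its center. Call the result $E$. It is simply connected, and $G$ acts freely on its cells. It has at most $2\beta n^2/|G|$ orbits of triangles. The vertices of any edge or triangle of $E$ lie in distinct orbits. We identify the original vertices with $G$; any two of them are joined by a path of at most $6$ edges of $E$.

Choose a random equivariant map $\varphi$ from the vertices of $E$ to $V$, by sending one vertex from each orbit to an independent uniform element of $V$. Fix an equivariant map $\pi:V\to G$. For each pair $(x,y)\in V^2$ fix a path $e_0,\dots,e_k$ in $E$ from $\pi(x)$ to $\pi(y)$, with $k\le6$. We can do this equivariantly, since $G$ acts freely on $V^2$. Define a walk in $V$ by
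$$\gamma(x,y)=\big(x,\varphi(e_0),\dots,\varphi(e_k),y\big).$$
Let $T_1$ be the set of orbits of faces that contain the image of a triangle of $E$, where we consider only triangles whose image has three distinct vertices.

Let $Z$ be the group of integer $(d-1)$-cycles on $V$; it is generated by boundaries of faces. Let $M$ be a quotient of $Z$ by a $G$-invariant subgroup. For $x_0,\dots,x_d\in V$, let $c(x_0,\dots,x_d)\in M$ be the class of the boundary of the oriented face $[x_0,\dots,x_d]$, and let it be $0$ if two entries coincide. Then $c$ is alternating and equivariant, and its values generate $M$. It satisfies the cocycle identity
\begin{equation}\label{eq:cocycle}
\sum_{i=0}^{d+1}(-1)^ic(x_0,\dots,\widehat{x_i},\dots,x_{d+1})=0 .
\end{equation}
For a tuple $w\in V^{d-1}$ and a walk $\gamma$, let $h_w(\gamma)$ be the sum of $c(u,v,w)$ over the steps $(u,v)$ of $\gamma$. Define an equivariant function on ordered $d$-tuples by
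$$f(x_1,\dots,x_d)=-h_{(x_2,\dots,x_d)}\big(\gamma(x_1,x_2)\big).$$

\begin{lemma}\label{lem:primitive}
If $c$ vanishes on the faces of $T_1$, then for all $x_0,\dots,x_d\in V$,
$$c(x_0,\dots,x_d)=\sum_{i=0}^d(-1)^if(x_0,\dots,\widehat{x_i},\dots,x_d).$$
\end{lemma}

\begin{proof}
Write $\gamma_{ij}=\gamma(x_i,x_j)$ and $w_i=(x_1,\dots,\widehat{x_i},\dots,x_d)$, and put $w=w_1$. Applying \eqref{eq:cocycle} to $(u,v,x_1,\dots,x_d)$ gives
$$\sum_{i=1}^d(-1)^ic(u,v,w_i)=c(v,x_1,\dots,x_d)-c(u,x_1,\dots,x_d).$$
Sum this over the steps of $\gamma_{01}$. The right side telescopes, so
$$\sum_{i=1}^d(-1)^ih_{w_i}(\gamma_{01})=-c(x_0,\dots,x_d).$$
Therefore the alternating sum in the lemma equals
\begin{multline*}
-h_w(\gamma_{12})+h_w(\gamma_{02})-\sum_{i=2}^d(-1)^ih_{w_i}(\gamma_{01})\\
=c(x_0,\dots,x_d)-\big(h_w(\gamma_{01})+h_w(\gamma_{12})-h_w(\gamma_{02})\big).
\end{multline*}
In the last bracket, the steps between $x_i$ and $\varphi(\pi(x_i))$ cancel. What remains is the value of $h_w$ on the image of a closed path in $E$. As $E$ is simply connected, it is enough to show that $h_w$ vanishes on the boundary of the image $(u,v,z)$ of each triangle. By \eqref{eq:cocycle} applied to $(u,v,z,w)$, this value is a signed sum of values of $c$ on tuples beginning with $u,v,z$. Each such tuple has a repeated entry or is a face of $T_1$.
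\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:spread}]
Let $\beta$ be a small multiple of $\eta$, and choose $D$ so that
$$(1-\beta^d)^{D/(d^2+1)}\le\beta .$$
We first construct a set of orbits that kills the homology of $Y_0$. We then move it away from the bad ridges.

\smallskip
\emph{Sampling the ridges.} Let $R$ contain each orbit of ordered ridges independently with probability $\beta$, independently of $\varphi$. Call an ordered ridge $x=(x_1,\dots,x_d)$ \emph{recovered} if there is a vertex $v$ such that $\{v,x_1,\dots,x_d\}$ is a face of $Y_0$, and the orbits of all $d$ tuples $(v,x_1,\dots,\widehat{x_i},\dots,x_d)$ lie in $R$.

If $x$ is good, there are at least $D$ candidates for $v$. Suppose that the $i$th tuple of $v$ and the $j$th tuple of $v'$ lie in the same orbit. The group element relating them is determined by $i$ and $j$, so $v'$ is determined by $v$, $i$ and $j$. Hence at least $D/(d^2+1)$ candidates involve pairwise disjoint sets of orbits. A good ridge therefore fails to be recovered with probability at most $\beta$.

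Call an orbit of ordered ridges \emph{selected} if it lies in $R$, or if it is good and not recovered. Each orbit is selected with probability at most $2\beta$, independently of $\varphi$. For each $x$ in a selected orbit, let $T_2$ contain the orbits of the faces that occur in the definition of $f(x)$. These are the faces $\{u,v,x_2,\dots,x_d\}$, where $(u,v)$ is a step of $\gamma(x_1,x_2)$.

\smallskip
\emph{The homology vanishes.} Let $M=H_{d-1}(Y_0\cup T_1\cup T_2;\Z)$. Then $f$ vanishes on the selected orbits. Lemma \ref{lem:primitive}, applied to $(v,x_1,\dots,x_d)$, shows that $f$ also vanishes on recovered ridges. So it vanishes on all good ordered ridges. By (b), a bad ridge lies in a face of $Y_0$ whose other ridges are good, so $f$ vanishes on bad ordered ridges too. Lemma \ref{lem:primitive} now gives $c=0$, and thus $M=0$.

\smallskip
\emph{Each orbit is rarely used.} Fix a face $\sigma$. The image of a triangle of $E$ is uniform in $V^3$, so it has a translate inside $\sigma$ with probability at most $(d+1)^3|G|/n^3$. Summing over the orbits of triangles, the orbit of $\sigma$ lies in $T_1$ with probability $O(\beta/n)$.

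By equivariance, the orbit of $\sigma$ lies in $T_2$ only if the following holds for some ordering $(\sigma_0,\dots,\sigma_d)$ of $\sigma$ and some $x_1\in V$. The orbit of $(x_1,\sigma_2,\dots,\sigma_d)$ is selected, and $(\sigma_0,\sigma_1)$ is a step of $\gamma(x_1,\sigma_2)$. It cannot be the last step, since $\sigma_1\ne\sigma_2$. For it to be the first step we need $x_1=\sigma_0$, and the probability is then $1/n$. Each of the at most six other steps is uniform in $V^2$, and there are at most $n$ choices of $x_1$. So the orbit of $\sigma$ lies in $T_2$ with probability at most $(d+1)!\cdot 2\beta\cdot7/n$.

\smallskip
\emph{Avoiding the bad ridges.} Fix a representative $\sigma$ of each orbit of faces. For each bad ridge $\rho\subset\sigma$, fix a face $\sigma_\rho\in a(\rho)$ containing $\rho$. Let $L(\sigma)$ be the set of good ridges of $\sigma$ and of the faces $\sigma_\rho$; it has $O(1)$ members. Call a vertex $z$ \emph{admissible} for $\sigma$ if it lies in none of these faces, and no bad ridge consists of $z$ and $d-1$ vertices from one of them. By (a) and Lemma \ref{lem:count}(3), at least $n/2$ vertices are admissible.

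For each representative $\sigma$ of an orbit in $T_1\cup T_2$, choose an admissible $z$ uniformly at random. Put into $T$ the orbits of the faces $\rho'\cup\{z\}$ for $\rho'\in L(\sigma)$. These faces have no bad ridge, so $T\subset\Omega$.

Now let $M=H_{d-1}(Y_0\cup T;\Z)$. For a bad ridge $\rho\subset\sigma$, the face $\sigma_\rho$ lies in $Y_0$, and its other ridges are good by (b). So \eqref{eq:cocycle}, applied to $\sigma_\rho\cup\{z\}$, shows that $c$ vanishes on $\rho\cup\{z\}$. Applied to $\sigma\cup\{z\}$, it then shows that $c$ vanishes on $\sigma$. Thus $c$ vanishes on $T_1\cup T_2$, and $M=0$ by what we have already proved.

Finally, fix $a\in\Omega$. A representative $\sigma$ can put $a$ into $T$ only if $L(\sigma)$ contains a ridge $\rho'$ of a face in $a$. There are at most $d+1$ possible orbits for $\rho'$. For each of them, the orbit of $\sigma$ lies either in $\Omega(\rho')$, or in $\Omega(\rho)$ for a bad $\rho$ with $a(\rho)\in\Omega(\rho')$. By (c), there is at most one such orbit of bad ridges $\rho$. So only $O(n)$ representatives $\sigma$ are relevant. Each has its orbit in $T_1\cup T_2$ with probability $O(\beta/n)$. By Lemma \ref{lem:count}(3), only $O(1)$ choices of $z$ then produce $a$. Hence
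$$\pr(a\in T)=O(n)\cdot O(\beta/n)\cdot O(1/n)=O(\beta/n),$$
which is at most $\eta/n$ for a suitable $\beta$.
\end{proof}

Balanced Cayley complexes need a much simpler choice of $T$.

\begin{proof}[Proof of Theorem \ref{thm:balanced}]
Let $S$ be a generating set of size $r$. Let $B$ be the set of products of at most $d$ elements of $S$, so that $|B|\le(r+1)^d$. We claim that $H_{d-1}(Y_{Bu};\Z)=0$ for every $u\in G$.

Let $c(x)$ be the class of the boundary of the face $x\in G^{d+1}$ in this homology group. The full join is $(d-1)$-connected, so these classes generate. Given $x,y\in G^{d+1}$ and $I\subset\{0,\dots,d\}$, let $z^I$ agree with $x$ on $I$ and with $y$ elsewhere. The join of the $0$-cycles $x_i-y_i$ is a $d$-cycle, so
\begin{equation}\label{eq:cube}
\sum_I(-1)^{|I|}c(z^I)=0 .
\end{equation}

We show by induction on $m$ that $c(x)=0$ whenever $x_0\cdots x_d=wu$ with $w$ a product of $m$ elements of $S$. For $m\le d$ this holds by definition. For $m>d$, write $w=s_0\cdots s_dw'$, where $w'$ is a product of $m-d-1$ elements of $S$. Put $g_{-1}=1$, and define recursively
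$$y_i=g_{i-1}^{-1}s_i^{-1}g_{i-1}x_i,\qquad g_i=g_{i-1}y_i .$$
By induction on the number of factors, the product of the entries of $z^I$ is $\big(\prod_{i\in I}s_i\big)g_d$, with the $s_i$ in increasing order. Taking $I=\{0,\dots,d\}$ shows that $g_d=w'u$. Every term of \eqref{eq:cube} other than $c(x)$ therefore vanishes by the inductive hypothesis, and so $c(x)=0$. Every element of the finite group $G$ has the form $wu$, and the claim follows.

Apply Theorem \ref{thm:tool}, grouping the faces by their product and taking $T=Bu$ with $u$ uniform. Here $\theta=(r+1)^d/n$ and $N=(d+1)n^d$, which gives the first assertion.

For the second, let $G=(\Z/2\Z)^r$. The polynomial functions of degree at most $d$ on $G$ form a space of dimension $\sum_{i=0}^d\binom ri$, so some nonzero $F$ among them vanishes on $A$. Each monomial of $F(x_0+\dots+x_d)$ omits one of $x_0,\dots,x_d$. So this function is the coboundary, on the full join, of a $(d-1)$-cochain with values in $\Z/2\Z$. That cochain defines a nonzero homomorphism $H_{d-1}(Y_A;\Z)\to\Z/2\Z$.
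\end{proof}

It remains to prove Theorem \ref{thm:tool}. Let $Z$ now be the group of $(d-1)$-cycles of $Y_0$. We need the following form of a bound due to Gabber; see \cite[Proposition 3]{Sou} and \cite{HKP}.

\begin{lemma}\label{lem:gabber}
If a subgroup $L\le Z$ of finite index is generated by boundaries of $d$-simplices, then $[Z:L]\le(d+1)^{N/2}$.
\end{lemma}

\begin{proof}
Choose $\operatorname{rank}Z$ linearly independent boundaries in $L$, and let $L'$ be the lattice that they generate. By Hadamard's inequality, $L'$ has covolume at most $(d+1)^{N/2}$ in its span. The covolume of $Z$ is at least $1$, because its Gram determinant is a positive integer. Finally $[Z:L]\le[Z:L']$, and the latter is the ratio of the covolumes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tool}]
Let $L_0\le Z$ be the group of boundaries in $Y_0$. For $a\in\Omega$, let $B_a$ be generated by the boundaries of the simplices in $a$. For $L_0\le L\le Z$, let $\Phi(L)$ denote either the rank of $Z/L$ or, when $Z/L$ is finite, $\log_2[Z:L]$.

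The group $Z/L$ is always the sum of its subgroups $(L+B_a)/L$ for $a\in T$. Rank and logarithm of order are both subadditive under sums, and additive in short exact sequences. So, for either choice of $\Phi$,
$$\Phi(L)\le\sum_{a\in T}\big(\Phi(L)-\Phi(L+B_a)\big).$$
The terms are nonnegative. Taking the expectation over $T$ gives
$$\Phi(L)\le\theta\sum_{a\in\Omega}\big(\Phi(L)-\Phi(L+B_a)\big).$$
Hence, for $a$ uniform in $\Omega$,
$$\E\,\Phi(L+B_a)\le\Big(1-\frac1{\theta|\Omega|}\Big)\Phi(L).$$
We may assume that $L_0\neq Z$, so that $T$ is nonempty and $\theta|\Omega|\ge1$. Define a \emph{round} to consist of adding a Poisson number, with mean $p|\Omega|/2$, of independent uniform members of $\Omega$. Iterating the last inequality shows that after a round the expected value of $\Phi$ is at most $e^{-p/(2\theta)}$ times its initial value.

Perform two rounds, starting from $L_0$. The rank of $Z/L_0$ is at most $N$. So after the first round the quotient is finite, except with probability at most $Ne^{-p/(2\theta)}$. In that case Lemma \ref{lem:gabber} bounds the base two logarithm of its order by $\frac N2\log_2(d+1)$. This logarithm is at least $1$ for any nontrivial group. So the quotient survives the second round with probability at most $\frac N2\log_2(d+1)\,e^{-p/(2\theta)}$.

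The two error terms sum to at most $(d+1)Ne^{-p/(2\theta)}$. Together the two rounds include each member of $\Omega$ independently with probability $1-e^{-p}\le p$, and the theorem follows by monotonicity.
\end{proof}

\end{document}
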